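\documentclass[11pt]{amsart}
\usepackage[hmargin=32mm, vmargin=27mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem*{claim*}{Claim}
\newtheorem*{Flipping}{Flipping Lemma}
\newtheorem*{Double}{Double Skewering Lemma}
\newtheorem*{Separation}{Separation Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ha}{\hat{\mathfrak{a}}}
\newcommand{\hb}{\hat{\mathfrak{b}}}
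\newcommand{\hc}{\hat{\mathfrak{c}}}
\newcommand{\hh}{\hat{\mathfrak{h}}}
\newcommand{\hk}{\hat{\mathfrak{k}}}
\newcommand{\hw}{\hat{\mathfrak{w}}}
\newcommand{\cat}{{\upshape CAT(0)}}

\begin{document}

\title[A short proof of cubical rank rigidity]{A short proof of rank rigidity for CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the Rank Rigidity Theorem of Caprace and Sageev for finite-dimensional \cat{} cube complexes. As in the original, nothing is assumed about local finiteness, properness or cocompactness. The proof uses neither the essential core nor the structure theory of boundaries of finite-dimensional \cat{} spaces, and it obtains strongly separated hyperplanes from a single extremal choice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Contracting isometries and rank rigidity}

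A hyperbolic isometry of a complete \cat{} space is \textbf{contracting} if it has an axis $\lambda$ such that the balls missing $\lambda$ have nearest-point projections to $\lambda$ of uniformly bounded diameter. No axis of such an isometry bounds a flat half-plane; that is, the isometry has \textbf{rank one}. The Rank Rigidity Conjecture of Ballmann and Buyalo \cite{BB} predicts that, for proper cocompact actions on locally compact geodesically complete \cat{} spaces, rank one isometries can be absent only in products, symmetric spaces and Euclidean buildings. Caprace and Sageev settled the case of cube complexes. The purpose of this paper is to give a simpler proof of their main theorem \cite[Theorem~A]{CS}.

\begin{thmintro}[Rank Rigidity]\label{thm:main}
Suppose that a group $\Gamma$ acts by automorphisms on a finite-dimensional \cat{} cube complex $X$ and fixes no point of $X\cup\bd X$. Then $\Gamma$ preserves a convex subcomplex $Y\subseteq X$ for which one of the following holds.
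\begin{enumerate}[(i)]
\item $Y$ is a product of two unbounded subcomplexes.
\item Some element of $\Gamma$ is a contracting isometry of $Y$.
\end{enumerate}
\end{thmintro}

The same proof gives the sharper form of the theorem for essential actions. Here an action is \textbf{essential} if no orbit lies within bounded distance of a half-space, and $X$ is \textbf{irreducible} if it is not a non-trivial product of cube complexes.

\begin{corintro}\label{cor:essential}
Let $\Gamma$ act essentially on an irreducible finite-dimensional \cat{} cube complex $X$, with no fixed point in $\bd X$. Then every hyperplane bounds a half-space $\fh$ such that $\gamma\fh\subsetneq\fh$ for some contracting isometry $\gamma\in\Gamma$.
\end{corintro}

This is the first assertion of \cite[Theorem~6.3]{CS}. That theorem also has a supplement on cocompact actions which do fix a point at infinity. The supplement is not part of Theorem~\ref{thm:main}, and we do not treat it.

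\subsection{Ingredients of the proof}

Write $\hh$ for the hyperplane bounding a half-space $\fh$, and $\fh^*$ for the opposite half-space. Call an action of $\Gamma$ \textbf{flipping} if for every half-space $\fh$ there is $\gamma\in\Gamma$ with $\gamma\fh\subseteq\fh^*$. Equality is allowed. The first step is to pass to a subcomplex on which the action has this property.

\begin{Flipping}
Let $\Gamma$ act on a finite-dimensional \cat{} cube complex $X$ with no fixed point in $\bd X$. Then there is a non-empty invariant convex subcomplex $Y$, which is an intersection of half-spaces, on which the action is flipping.
\end{Flipping}

We take $Y$ to be the intersection of a maximal invariant family of pairwise intersecting half-spaces. Maximality gives the flips at once, so we only need to see that $Y$ is non-empty. If it were empty, one could walk towards all members of the family simultaneously at a definite speed, and the steepest way of doing so would be a fixed point at infinity.

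Composing two flips gives the following, exactly as in \cite[\S1.2]{CS}.

\begin{Double}
If the action of $\Gamma$ is flipping and $\fh\subseteq\fk$ are half-spaces, then $\gamma\fk\subseteq\fh$ for some $\gamma\in\Gamma$.
\end{Double}

\begin{proof}
Choose $\alpha,\beta\in\Gamma$ with $\alpha\fh^*\subseteq\fh$ and $\beta\fk\subseteq\fk^*$. Then $\alpha\beta\fk\subseteq\alpha\fk^*\subseteq\alpha\fh^*\subseteq\fh$.
\end{proof}

Following Behrstock and Charney \cite{BC}, two disjoint hyperplanes are \textbf{strongly separated} if no hyperplane crosses both. The heart of the theorem is the existence of such pairs.

\begin{Separation}
Let $X$ be an irreducible finite-dimensional \cat{} cube complex with a flipping action, and let $\fh,\fk$ be disjoint half-spaces. Then there are half-spaces $\fa\subseteq\fh$ and $\fa'\subseteq\fk$ such that no hyperplane crosses both $\ha$ and $\ha'$.
\end{Separation}

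The pair is explicit. Choose $\fa\subseteq\fh$ and $\fb\subseteq\fk$ separated by as many pairwise crossing hyperplanes as possible, choose $\gamma$ with $\gamma\fb^*\subseteq\fb$, and put $\fa'=\gamma\fa$. Double skewering such a pair then produces a contracting isometry.

\subsection{Relation to earlier work}

The route from flips, through double skewering and strong separation, to a contracting isometry is that of \cite{CS}. So is the idea of examining the pairwise intersecting translates of a half-space. The simplifications are in the two main steps.

First, the Flipping Lemma of \cite{CS} is applied after pruning $X$ to its essential core \cite[\S3]{CS}. At the generality of Theorem~\ref{thm:main}, both the pruning and the flipping rely on a theorem of Caprace and Lytchak on filtering families of convex sets \cite{CL} and on a theorem of Balser and Lytchak on centres in finite-dimensional CAT(1) spaces \cite{BL}. Section~\ref{sec:flip} replaces all of this by a direct argument. The walk used there is modelled on the normal cube paths of Niblo and Reeves \cite{NR}. Extracting a point at infinity from the growth of a convex function is a known method, used in \cite{CL} itself; see also \cite[\S3.1]{KLM} and the related argument in \cite{KM}. We prove the version we need.

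Second, strongly separated hyperplanes are constructed in \cite[\S5]{CS} from three lemmas on sectors, followed by an infinite induction. Section~\ref{sec:sep} has one short lemma, which is a reformulation of \cite[Lemma~5.2]{CS} with a new proof, followed by the extremal choice described above.

For the last step we claim only a shorter presentation: the hyperplane count in Lemma~\ref{lem:contract} is that of \cite[Lemma~6.1]{CS}, and more general criteria for contraction are in \cite{ChS,Ge}. Among later developments, Fioravanti \cite{Fi} extends the methods of \cite{CS} to median spaces, and Hagen \cite{Ha} uses rank rigidity to strengthen the sector lemma. For complexes with a factor system, there is a different approach to rank rigidity in \cite{DHS} and an effective version in \cite{Za}.

\medskip
Section~\ref{sec:prel} lists the standard facts on which we rely. Sections~\ref{sec:flip} and~\ref{sec:sep} prove the Flipping Lemma and the Separation Lemma, and can be read independently. Section~\ref{sec:rank} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:essential}. No result of \cite{CS} is assumed.

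\section{Preliminaries}\label{sec:prel}

\subsection{CAT(0) cube complexes}

Throughout, $X$ is a \cat{} cube complex of dimension $D<\infty$, and $d$ is its \cat{} metric, which is complete. Actions are by cubical automorphisms and need not be faithful.

We use the following from \cite[Chapters~II.2 and~II.8]{BH}. A non-empty closed convex subset of a complete \cat{} space contains a unique point nearest to any given point, and the distance to that subset is a convex function. Isometries extend to homeomorphisms of the union of the space and its visual boundary, with the cone topology. We also use Bridson's theorem \cite{Br} that cellular isometries of a Euclidean polyhedral complex with finitely many shapes of cells are semisimple. Thus an automorphism of $X$ with no fixed point is hyperbolic and has an axis.

\subsection{Hyperplanes and half-spaces}

The complement of a hyperplane $\hh$ has two components. The union of all cubes contained in one of them is a \textbf{half-space}, or a \textbf{side} of $\hh$. With this convention the two sides $\fh,\fh^*$ are disjoint subcomplexes which partition the vertex set. Inclusions and intersections of half-spaces can be tested on vertices. In particular $\fh\cap\fk=\varnothing$ if and only if $\fh\subseteq\fk^*$.

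A hyperplane \textbf{separates} two sets if they lie in its two different sides. Two hyperplanes \textbf{cross} if each side of one meets each side of the other; equivalently, they are distinct and they intersect. Directly from the definition:
\begin{equation}\label{eq:middle}
\text{if $\fa\subseteq\fb\subseteq\fc$, then a hyperplane crossing $\ha$ and $\hc$ also crosses $\hb$.}
\end{equation}

The following facts are standard; see \cite{Sa,Ro} and the summary in \cite[\S2]{Ha}.
\begin{enumerate}[\upshape (H1)]
\item Hyperplanes, the components of their complements, and half-spaces are convex. The half-spaces of a convex subcomplex $Y$ are the sets $\fh\cap Y$, where $\fh$ and $\fh^*$ both meet $Y$.

\item The distance between two vertices in the $1$-skeleton is the number of hyperplanes separating them. If $\fh_1\supsetneq\dots\supsetneq\fh_n$, with $n\geq1$, then $d(\fh_1^*,\fh_n)\geq n$.

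\item A family of pairwise crossing hyperplanes has at most $D$ members. Distinct edges at a vertex are dual to distinct hyperplanes, and if these hyperplanes cross pairwise, then the edges span a cube.

\item A vertex outside a cube is separated from it by a hyperplane. Hence a cube at distance less than $1$ from a vertex contains that vertex.

\item Each half-space $\fk$ has a \textbf{gate map} $\pi_\fk\colon X\to\fk$. This is a $1$-Lipschitz retraction, affine on cubes, and the hyperplanes separating a vertex $v$ from $\pi_\fk(v)$ are those separating $v$ from $\fk$. Consequently $\pi_\fk(\fh)\subseteq\fh$ for every half-space $\fh$ meeting $\fk$. On a cube which meets $\hk$, the map $\pi_\fk$ is the orthogonal projection to the face contained in $\fk$.
\end{enumerate}

\begin{lem}\label{lem:segment}
The number $M$ of hyperplanes meeting a geodesic segment $[x,y]$ is finite, and $d(x,y)\leq M+\sqrt D$.
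\end{lem}

\begin{proof}
In cubes containing $x$ and $y$, choose vertices $u$ and $v$ nearest to $x$ and $y$ respectively. At most $2D$ hyperplanes contain $x$ or $y$. By (H1), any other hyperplane meets $[x,y]$ if and only if it separates $u$ from $v$. So (H2) shows that $M$ is finite and $d(u,v)\leq M$. Finally, $d(x,u)$ and $d(y,v)$ are at most $\sqrt D/2$.
\end{proof}

\subsection{Products}\label{sec:products}

By Sageev--Roller duality \cite{Sa,Ro}, the vertices of $X$ correspond to the ways of choosing one side of each hyperplane so that the chosen sides intersect pairwise and all but finitely many contain a given base vertex. Suppose that the set of hyperplanes is partitioned as $\W_1\sqcup\W_2$, with every member of $\W_1$ crossing every member of $\W_2$. Then the choices on $\W_1$ and $\W_2$ are independent, so $X=X_1\times X_2$. The half-spaces of $X_i$ correspond to the sides of the members of $\W_i$, with the same inclusions. An automorphism preserving $\W_1$ acts on $X_1$. Conversely, every product decomposition gives such a partition.

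The \textbf{disjointness graph} of $X$ has the hyperplanes as its vertices, two being adjacent when they are disjoint. By the above, $X$ is irreducible exactly when this graph is connected, and $X$ is a single cube when the graph has no edges.

\section{The Flipping Lemma}\label{sec:flip}

The Flipping Lemma will follow from a Helly property for invariant families.

\begin{prop}\label{prop:helly}
Let $\Gamma$ act on $X$, and let $\U$ be a $\Gamma$-invariant family of pairwise intersecting half-spaces. Then the members of $\U$ have a common vertex, or $\Gamma$ fixes a point of $\bd X$.
\end{prop}

Two lemmas are needed. The first is cubical, and the second holds in any complete \cat{} space.

\subsection{Approaching all half-spaces at once}

\begin{lem}\label{lem:step}
Let $\U$ be a family of pairwise intersecting half-spaces. For every vertex $v$ there is a vertex $v'$ such that $d(v,v')\leq\sqrt D$ and
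\[
d(v',\fh)\leq\max\{d(v,\fh)-\tfrac12,\,0\}\qquad\text{for all }\fh\in\U .
\]
\end{lem}

\begin{proof}
We may enlarge $\U$ so that it includes every half-space containing one of its members. Consider the edges which lead from $v$ into a half-space $\fk\in\U$ not containing $v$. If $\fk,\fk'$ arise from two such edges, then $\hk$ and $\hk'$ cross: the set $\fk\cap\fk'$ is non-empty by hypothesis, and the other three intersections contain $v$ and the other ends of the two edges. By (H3) these edges span a cube $Q$, possibly equal to $\{v\}$. Let $v'$ be the vertex of $Q$ opposite $v$.

Compose the gate maps of the finitely many half-spaces $\fk$ just considered. By (H5), the result is a $1$-Lipschitz map which sends $Q$ to $v'$ and each $\fh\in\U$ into itself. Therefore
\begin{equation}\label{eq:cube}
d(v',\fh)\leq d(y,\fh)\qquad\text{for all }y\in Q\text{ and }\fh\in\U.
\end{equation}
If $v\in\fh$, take $y=v$. Otherwise let $p$ be the point of $\fh$ nearest to $v$, and let $y\in[v,p]$ be at distance $\frac12$ from $v$. By \eqref{eq:cube}, it suffices to show that $y\in Q$.

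The smallest cube $Q'$ containing $y$ contains $v$, by (H4). Take an edge of $Q'$ at $v$, and let $\fk$ be the side of its dual hyperplane which does not contain $v$. Then $y\notin\fk^*$, so $p\notin\fk^*$ by convexity. If $\fk^*$ met $\fh$, then $\pi_{\fk^*}(p)$ would be a point of $\fh$ different from $p$ and no farther from $v$, which is impossible. Hence $\fh\subseteq\fk$, and so $\fk\in\U$. Thus every edge of $Q'$ at $v$ is an edge of $Q$, and $y\in Q'\subseteq Q$.
\end{proof}

\subsection{The steepest direction}

\begin{lem}\label{lem:steep}
Let $\Gamma$ act isometrically on an unbounded complete \cat{} space $Z$ with base point $o$. Let $\varphi\colon Z\to\RR$ be a concave function such that $|\varphi(x)|\leq d(o,x)$ for all $x$, and such that $\varphi\circ\gamma-\varphi$ is bounded for each $\gamma\in\Gamma$. If
\[
s=\limsup_{d(o,x)\to\infty}\frac{\varphi(x)}{d(o,x)}
\]
is positive, then $\Gamma$ fixes a point of $\bd Z$.
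\end{lem}

\begin{proof}
Call a sequence $(x_i)$ \emph{steep} if $d(o,x_i)\to\infty$ and $\varphi(x_i)/d(o,x_i)\to s$. Steep sequences exist, and each element of $\Gamma$ sends steep sequences to steep sequences. It suffices to show that every steep sequence converges in $\bd Z$. Indeed, interleaving two steep sequences then shows that they have the same limit, and this limit is fixed by $\Gamma$.

Let $(x_i)$ be steep, and let $\rho_i$ be the unit speed geodesic from $o$ to $x_i$. Fix $t>0$ and $0<\varepsilon<s$. Choose $r\geq t$ so large that $\varphi(z)\leq(s+\varepsilon)d(o,z)$ whenever $d(o,z)\geq(s-\varepsilon)r$. For large $i$ and $j$, concavity shows that $\varphi$ is at least $(s-\varepsilon)r$ at $\rho_i(r)$ and at $\rho_j(r)$, hence also at their midpoint $m$. In particular $d(o,m)\geq(s-\varepsilon)r$, and so
\[
(s-\varepsilon)r\leq\varphi(m)\leq(s+\varepsilon)d(o,m).
\]
The \cat{} inequality now gives
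\[
d(\rho_i(r),\rho_j(r))^2\leq4r^2-4d(o,m)^2\leq 4r^2\Bigl(1-\frac{(s-\varepsilon)^2}{(s+\varepsilon)^2}\Bigr)\leq\frac{16\varepsilon}{s}\,r^2 .
\]
By convexity of the metric, $d(\rho_i(t),\rho_j(t))\leq4t\sqrt{\varepsilon/s}$. Thus $(\rho_i(t))_i$ is a Cauchy sequence for every $t$. The $\rho_i$ therefore converge to a geodesic ray, and $(x_i)$ converges to its endpoint.
\end{proof}

\subsection{Proof of the Flipping Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:helly}]
Starting from a vertex $o$ and applying Lemma~\ref{lem:step} repeatedly, we obtain vertices $v_n$ with
\begin{equation}\label{eq:walk}
d(o,v_n)\leq n\sqrt D,\qquad d(v_n,\fh)\leq\max\{d(o,\fh)-\tfrac n2,\,0\}\quad\text{for all }\fh\in\U.
\end{equation}
If the distances $d(o,\fh)$ are bounded, then for large $n$ the vertex $v_n$ lies in every member of $\U$. Otherwise, define
\[
\varphi(x)=\lim_{R\to\infty}\ \inf\bigl\{d(o,\fh)-d(x,\fh)\ :\ \fh\in\U,\ d(o,\fh)\geq R\bigr\}.
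\]
This is a monotone limit of infima of concave functions, so it is concave, and $|\varphi(x)|\leq d(o,x)$. Since $\U$ is invariant, $\varphi(\gamma x)$ is given by the same formula as $\varphi(x)$ with $o$ replaced by $\gamma^{-1}o$. Hence $|\varphi(\gamma x)-\varphi(x)|\leq d(o,\gamma o)$. Finally, \eqref{eq:walk} gives $\varphi(v_n)\geq n/2$. So $d(o,v_n)\to\infty$ and $\varphi(v_n)/d(o,v_n)\geq1/(2\sqrt D)$. Lemma~\ref{lem:steep} provides a fixed point in $\bd X$.
\end{proof}

\begin{proof}[Proof of the Flipping Lemma]
By Zorn's lemma, there is a maximal $\Gamma$-invariant family $\U$ of pairwise intersecting half-spaces. Let $Y=\bigcap\U$, with $Y=X$ if $\U$ is empty. This is an invariant convex subcomplex, and it is non-empty by Proposition~\ref{prop:helly}.

Suppose that $\fh$ and $\fh^*$ both meet $Y$. Every translate of $\fh$ meets $Y$, and hence meets every member of $\U$. If $\fh$ also met all of its own translates, then the family $\U\cup\Gamma\fh$ would be pairwise intersecting. Maximality would give $\fh\in\U$, although $\fh^*$ meets $Y$. So $\gamma\fh\subseteq\fh^*$ for some $\gamma\in\Gamma$. By (H1), the action on $Y$ is flipping.
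\end{proof}

\section{Strong separation}\label{sec:sep}

In this section $X$ is irreducible and carries a flipping action of $\Gamma$. Call a subset of $X$ \textbf{large} if it contains a half-space.

\subsection{Large sectors}

\begin{lem}\label{lem:large}
For any two half-spaces $\fh$ and $\fw$, at least one of $\fh\cap\fw$ and $\fh\cap\fw^*$ is large.
\end{lem}

\begin{proof}
Fix $\hw$, and call $\fh$ \emph{good} if the conclusion holds for it. The half-space $\fw$ is good, and so is any half-space containing a good one.

We show that if $\fh$ is good, then so is $\fh^*$. Say that $\fh\cap\fw$ contains the half-space $\fc$, so that $\fc^*$ contains $\fh^*$ and $\fw^*$. The Double Skewering Lemma gives $\gamma\in\Gamma$ with $\gamma\fc^*\subseteq\fh^*$. Then $\gamma\fh^*\subseteq\fh^*$ and $\gamma\fw^*\subseteq\fh^*$, whence
\[
\gamma^n\fw^*\subseteq\fh^*\qquad\text{for all }n\geq1.
\]
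The hyperplanes $\hw,\gamma\hw,\dots,\gamma^D\hw$ cannot cross pairwise. So for some $n\geq1$ the hyperplane $\gamma^n\hw$ does not cross $\hw$. This means that $\gamma^n\fw^*$ contains, or is contained in, a side of $\hw$. The smaller of these two half-spaces lies in $\fh^*$ and in a side of $\hw$, so $\fh^*$ is good.

Passing to opposite half-spaces, we see that a half-space contained in a good one is also good. Two disjoint hyperplanes have nested sides, so if the sides of one are good, then so are the sides of the other. Since the disjointness graph is connected, every half-space is good.
\end{proof}

\subsection{Proof of the Separation Lemma}

Choose half-spaces $\fa\subseteq\fh$ and $\fb\subseteq\fk$, together with a family $\mathcal F$ of pairwise crossing hyperplanes each separating $\fa$ from $\fb$, so that $|\mathcal F|$ is as large as possible. There is such a choice because $|\mathcal F|\leq D$.

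\begin{claim*}
If a hyperplane crosses $\ha$ and $\hb$, then it has a side $\fw$ such that $\fa\cap\fw$ and $\fb\cap\fw$ are large, while $\fa\cap\fw^*$ and $\fb\cap\fw^*$ are not.
\end{claim*}

By \eqref{eq:middle}, such a hyperplane $\hw$ crosses every member of $\mathcal F$. If $\fa$ and $\fb$ contained half-spaces lying in opposite sides of $\hw$, then these two half-spaces would be separated by every member of $\mathcal F\cup\{\hw\}$, contrary to maximality. On the other hand, Lemma~\ref{lem:large} says that each of $\fa$ and $\fb$ contains a half-space lying in some side of $\hw$. The claim follows.

Now choose $\gamma\in\Gamma$ with $\gamma\fb^*\subseteq\fb$, and put $\fa'=\gamma\fa$. Then $\fa'\subseteq\gamma\fb^*\subseteq\fb\subseteq\fk$, and
\[
\fa\ \subseteq\ \fb^*\ \subseteq\ \gamma\fb\ \subseteq\ \gamma\fa^*.
\]
Suppose that a hyperplane $\hw$ crosses $\ha$ and $\ha'=\gamma\ha$. By \eqref{eq:middle} it also crosses $\hb$ and $\gamma\hb$. Let $\fw$ be the side given by the claim, so that $\fa\cap\fw$ is large and $\fb\cap\fw^*$ is not.

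Applying the claim to $\gamma^{-1}\hw$, we see that only one side of $\hw$ has large intersection with $\gamma\fb$. That side is $\fw$, since $\fa\subseteq\gamma\fb$. Hence $\gamma\fb\cap\fw^*$ is not large, and neither is its subset $\fb^*\cap\fw^*$. We have found that neither $\fw^*\cap\fb$ nor $\fw^*\cap\fb^*$ is large, which contradicts Lemma~\ref{lem:large}. \qed

\section{Rank rigidity}\label{sec:rank}

\subsection{A criterion for contraction}

The subcomplex $Y$ may have a cube as a factor, since $\Gamma$ may exchange the two sides of a hyperplane. For this reason the next lemma allows finitely many common transversals.

\begin{lem}\label{lem:contract}
Let $\gamma$ be an automorphism of $X$, and let $\fk$ be a half-space with $\gamma\fk\subsetneq\fk$. If only finitely many hyperplanes cross both $\hk$ and $\gamma\hk$, then $\gamma$ is contracting.
\end{lem}

\begin{proof}
Put $\fk_n=\gamma^n\fk$ for $n\in\ZZ$. By (H2), each vertex lies in $\fk_n\setminus\fk_{n+1}$ for exactly one $n$; give it height $n+\frac12$. The hyperplanes $\hk_n$ are disjoint, so each cube meets at most one of them. The height therefore extends, affinely on cubes, to a $1$-Lipschitz function $f\colon X\to\RR$ with
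\[
f^{-1}(n)=\hk_n,\qquad f\circ\gamma=f+1 .
\]
In particular $\gamma$ has no fixed point, and so it has an axis $\lambda$. Choose $p_0\in\lambda$ with $f(p_0)=0$, and put $p_n=\gamma^np_0$.

We first find a constant $C$ such that every geodesic $[x,y]$ from $\hk_{n-1}$ to $\hk_{n+1}$ meets $\hk_n$ within distance $C$ of $p_n$. We may assume that $n=0$. Let $q\in[x,y]\cap\hk_0$, and let $\hw$ be a hyperplane meeting $[p_0,q]$. Then $\hw$ meets the path
\[
[x,p_{-1}]\cup[p_{-1},p_1]\cup[p_1,y],
\]
for otherwise a convex component of $X\setminus\hw$ would contain this path, hence $q$, hence $[p_0,q]$. The segments $[x,p_{-1}]$, $[p_0,q]$ and $[p_1,y]$ lie in $\hk_{-1}$, $\hk_0$ and $\hk_1$ respectively. So either $\hw$ meets $[p_{-1},p_1]$, or it crosses $\hk_0$ and one of $\hk_{\pm1}$. This confines $\hw$ to a finite set which does not depend on $x$ and $y$. Lemma~\ref{lem:segment} now bounds $d(p_0,q)$ by a constant $C$.

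Next we show that, for all $x,y\in X$,
\begin{equation}\label{eq:height}
d(x,y)\leq d(x,\lambda)\quad\Longrightarrow\quad|f(x)-f(y)|\leq C+3.
\end{equation}
We may assume that $|f(x)-f(y)|\geq3$. Then there is an integer $n$ with $|n-f(x)|\leq2$ such that $n-1$ and $n+1$ lie between $f(x)$ and $f(y)$. By the previous paragraph, $[x,y]$ contains a point $q$ with $f(q)=n$ and $d(q,\lambda)\leq C$. We have
\[
d(q,y)=d(x,y)-d(x,q)\leq d(x,\lambda)-d(x,q)\leq d(q,\lambda)\leq C .
\]
Thus $|f(y)-n|\leq C$, and \eqref{eq:height} follows.

Finally, let $y$ lie in a ball which is centred at $x$ and misses $\lambda$. Let $\bar x,\bar y$ be the projections of $x,y$ to $\lambda$. Then \eqref{eq:height} applies to each of the pairs $(x,\bar x)$, $(x,y)$ and $(y,\bar y)$, so $|f(\bar x)-f(\bar y)|\leq3C+9$. Since $f(p_n)=n$ and the points $p_n$ are evenly spaced along $\lambda$, this bounds $d(\bar x,\bar y)$ independently of the ball.
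\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be given by the Flipping Lemma; all half-spaces below are those of $Y$. The complex $Y$ is not a single cube, for $\Gamma$ would fix its centre. So the disjointness graph of $Y$ has a component $\W_1$ which contains an edge. Let $\W_2$ be the set of remaining hyperplanes. By \S\ref{sec:products} we have $Y=Y_1\times Y_2$, with $Y_1$ irreducible.

If $\W_i$ contains two disjoint hyperplanes, then $Y_i$ is unbounded. Indeed, these hyperplanes have sides $\fh\subsetneq\fk$, and the Double Skewering Lemma gives $\gamma$ with $\gamma\fk\subseteq\fh$. The hyperplanes bounding the chain $\fk\supsetneq\gamma\fk\supsetneq\gamma^2\fk\supsetneq\cdots$ are disjoint, so they all belong to $\W_i$, and (H2) applies. Thus (i) holds if $\W_2$ contains two disjoint hyperplanes.

Suppose that it does not. Then $\W_2$ is finite by (H3). Also $\W_1$ is the set of non-isolated vertices of the disjointness graph, so it is $\Gamma$-invariant. Hence $\Gamma$ acts on $Y_1$, and this action is flipping. Take any $\hh\in\W_1$ and any hyperplane $\hk$ disjoint from it, with sides chosen so that $\fh\subsetneq\fk^*$. The Separation Lemma, applied in $Y_1$, gives half-spaces $\fa\subseteq\fh$ and $\fb\subseteq\fk$ such that no member of $\W_1$ crosses both $\ha$ and $\hb$. By the Double Skewering Lemma there is $\gamma\in\Gamma$ with
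\begin{equation}\label{eq:final}
\gamma\fb^*\subseteq\fa\subseteq\fh\subsetneq\fb^*.
\end{equation}
A hyperplane crossing $\hb$ and $\gamma\hb$ also crosses $\ha$, by \eqref{eq:middle}, so it belongs to the finite set $\W_2$. Lemma~\ref{lem:contract} shows that $\gamma$ is a contracting isometry of $Y$, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:essential}]
We may assume that $X$ has a hyperplane. As the action is essential, $\Gamma$ fixes no point of $X$ and no half-space contains an orbit. Therefore $Y=X$ in the preceding proof. Since $X$ is irreducible, $\W_2$ is empty and $\hh$ may be any hyperplane. By \eqref{eq:final}, the contracting isometry $\gamma$ satisfies $\gamma\fh\subsetneq\gamma\fb^*\subseteq\fh$.
\end{proof}

\begin{thebibliography}{DHS}

\bibitem[BB]{BB} W.~Ballmann and S.~Buyalo, \emph{Periodic rank one geodesics in Hadamard spaces}, Contemp. Math. \textbf{469} (2008), 19--27.

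\bibitem[BL]{BL} A.~Balser and A.~Lytchak, \emph{Centers of convex subsets of buildings}, Ann. Global Anal. Geom. \textbf{28} (2005), 201--209.

\bibitem[BC]{BC} J.~Behrstock and R.~Charney, \emph{Divergence and quasimorphisms of right-angled Artin groups}, Math. Ann. \textbf{352} (2012), 339--356.

\bibitem[Br]{Br} M.~R. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2143--2146.

\bibitem[BH]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CL]{CL} P.-E. Caprace and A.~Lytchak, \emph{At infinity of finite-dimensional CAT(0) spaces}, Math. Ann. \textbf{346} (2010), 1--21.

\bibitem[CS]{CS} P.-E. Caprace and M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. \textbf{21} (2011), 851--891; arXiv:1005.5687.

\bibitem[ChS]{ChS} R.~Charney and H.~Sultan, \emph{Contracting boundaries of CAT(0) spaces}, J. Topol. \textbf{8} (2015), 93--117.

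\bibitem[DHS]{DHS} M.~G. Durham, M.~F. Hagen and A.~Sisto, \emph{Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. \textbf{21} (2017), 3659--3758.

\bibitem[Fi]{Fi} E.~Fioravanti, \emph{The Tits alternative for finite rank median spaces}, Enseign. Math. \textbf{64} (2018), 89--126.

\bibitem[Ge]{Ge} A.~Genevois, \emph{Contracting isometries of CAT(0) cube complexes and acylindrical hyperbolicity of diagram groups}, arXiv:1610.07791.

\bibitem[Ha]{Ha} M.~Hagen, \emph{Large facing tuples and a strengthened sector lemma}, arXiv:2005.09536.

\bibitem[KLM]{KLM} M.~Kapovich, B.~Leeb and J.~J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and stability inequalities for weighted configurations at infinity}, arXiv:math/0311486.

\bibitem[KM]{KM} A.~Karlsson and G.~A. Margulis, \emph{A multiplicative ergodic theorem and nonpositively curved spaces}, Comm. Math. Phys. \textbf{208} (1999), 107--123.

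\bibitem[NR]{NR} G.~A. Niblo and L.~D. Reeves, \emph{The geometry of cube complexes and the complexity of their fundamental groups}, Topology \textbf{37} (1998), 621--633.

\bibitem[Ro]{Ro} M.~Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Universit\"at Regensburg, 1998.

\bibitem[Sa]{Sa} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\bibitem[Za]{Za} A.~Zalloum, \emph{Effective flipping, skewering and rank rigidity for cubulated groups with factor systems}, arXiv:2305.16298.

\end{thebibliography}

\end{document}
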